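\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\wfs}{wfs}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Homology from sparse samples via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we recover all homology groups and the cohomology ring of a smooth compact variety $X$ from any $\epsilon$-sample with $\epsilon\le\wfs(X)$, the \emph{weak feature size}. The homology inference theorem requires $\epsilon<\wfs(X)/2$. The method is to take the cap product with the fundamental class in a single \v{C}ech complex. This class is found by linear slicing, and over a field it is not needed unless a component of $X$ bounds in its $2\epsilon$-thickening. For the grid sample of Di Rocco, Eklund and G\"afvert the class can be read off from the sample, and a grid size $\delta<2\wfs(X)/\sqrt n$ suffices. We also give guarantees for the homotopy type. Finally we prove that the range $\epsilon\le\wfs(X)$ is optimal, and that with no further data or hypothesis the optimal constant is $1/2$.
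\end{abstract}

\maketitle

\section{Introduction}

The topology of a smooth compact variety $X\subset\RR^n$ is often computed from a finite set of points on it. The cost is governed by how dense the points have to be, so one would like to know the lowest density that still determines the answer.

\begin{defn*}
An \emph{$\epsilon$-sample} of $X$ is a finite set $E\subset X$ such that the open balls $B_e(\epsilon)$, $e\in E$, cover $X$. The nerve of these balls is the \emph{\v{C}ech complex} $C(E,\epsilon)$.
\end{defn*}

The known guarantees are of two kinds. The first compares $\epsilon$ with the reach \cite{NSW08,A24} or the $\mu$-reach \cite{CCL09} of $X$. It gives the homotopy type, but a single sharp fold of $X$ forces a very dense sample. The second compares $\epsilon$ with the weak feature size $\wfs(X)$, which can be arbitrarily larger. Here the benchmark is the homology inference theorem of Chazal and Lieutier \cite{CL05} and of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH07}: if $\epsilon<\wfs(X)/2$, then $H_i(X)$ is isomorphic to the image of $H_i(C(E,\epsilon))$ in $H_i(C(E,2\epsilon))$. This is the guarantee used for varieties in \cite{DEHH18,DEEGH}.

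Di Rocco, Eklund and G\"afvert \cite[Theorem 5.4]{DEG} proposed the wider range $\epsilon<\wfs(X)$ for $i\in\{0,1\}$, using a modified Vietoris--Rips complex. (We refer throughout to the arXiv version of October 2020.) That statement fails for $i=1$, see Example~\ref{ex:square}, and we will see that no other construction from the sample alone works for all $X$. We show that their range is nevertheless the right one, in every degree. What has to be added is one homology class.

Let $X$ have pure dimension $d$ and be oriented over a commutative ring $R$. This is no restriction for $R=\FF_2$, and a smooth complete intersection is oriented over $\ZZ$ by its equations. For a complex $K$ and a class $z\in H_d(K;R)$ put
\[
I_i(z)=z\frown H^{d-i}(K;R)\subseteq H_i(K;R),\qquad
\Ann(z)=\{a\in H^*(K;R): z\frown a=0\}.
\]
Let $z_X\in H_d(C(E,\epsilon);R)$ be the image of the fundamental class of $X$. It is computed by intersecting $X$ with linear spaces of complementary dimension (Lemma~\ref{lem:slice}). Our main result is the following.

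\begin{thm*}[\ref{thm:main}]
Let $E$ be an $\epsilon$-sample of $X$ with $\epsilon\le\wfs(X)$. Then $H_i(X;R)\cong I_i(z_X)$ for all $i$, and $H^*(X;R)\cong H^*(C(E,\epsilon);R)/\Ann(z_X)$ as graded rings.
\end{thm*}

Often $z_X$ need not be supplied. We say that a homology class of $C(E,\epsilon)$ \emph{survives} if its image in the homology of $C(E,2\epsilon)$ is not zero.

\begin{thm*}[\ref{thm:alone}]
Let $X$ be connected, let $E$ be an $\epsilon$-sample with $\epsilon\le\wfs(X)$ and let $\Bbbk$ be a field. If some class in $H_d(C(E,\epsilon);\Bbbk)$ survives, then for all $i$
\[
\dim H_i(X;\Bbbk)=\min\{\dim I_i(z): z\in H_d(C(E,\epsilon);\Bbbk)\text{ survives}\}.
\]
\end{thm*}

The cohomology ring is recovered as well. Survival is checked on the sample, and for a hypersurface it holds as soon as $X$ encloses one ball of radius $2\epsilon$. So only the top class has to persist up to the scale $2\epsilon$, whereas the homology inference theorem needs this of every class.

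In Section~\ref{sec:grid} we turn to the sample $S_\delta$ that the algorithm of \cite{DEG} produces from a grid of size $\delta$. Replacing each sample point by a cube gives a complex $D_\delta$ with at most $3^d|S_\delta|$ cells, and a signed count of sample points gives a $d$-cycle $z_\delta$ in it.

\begin{thm*}[\ref{thm:grid}]
If $\delta\sqrt n<2\wfs(X)$, then $H_i(X;R)\cong I_i(z_\delta)$ for all $i$.
\end{thm*}

The density guarantee of \cite{DEG} combined with the homology inference theorem needs $\delta\sqrt n<\wfs(X)/2$, so our grid is four times coarser.

Section~\ref{sec:homotopy} concerns the homotopy type in the range $\epsilon<\wfs(X)$. For every $X$ it is determined by a refinement of the \v{C}ech complex together with the fundamental class. For a connected hypersurface with a surviving class it is determined by the sample alone. We do not settle whether the latter holds in higher codimension, see Remark~\ref{rem:hopf}. In Section~\ref{sec:optimal} we show that the constant $1$ cannot be raised and that the survival hypothesis cannot be dropped.

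\begin{thm*}[\ref{thm:one} and \ref{thm:half}]
There are smooth compact connected algebraic surfaces $X,X'$ with $H_1(X;\ZZ)\not\cong H_1(X';\ZZ)$ and a common $\epsilon$-sample, where $\epsilon<c\min\{\wfs(X),\wfs(X')\}$, for every $c>1/2$. For every $c>1$ one can also arrange that $z_X=z_{X'}$ and that this class survives.
\end{thm*}

The algebra behind these results is the classical splitting of homology under a map of degree one. The closest use of it that we know is by Franek and Kr\v{c}\'al \cite{FK15}. Following an idea of Patel, they use the image of a cap product to bound the homology of perturbed zero sets from below. In our setting the image is exactly the homology of $X$. The top homology of a manifold is also used in \cite{BMT17}, there to select a scale.

\section{Geometrical background}\label{sec:background}

Throughout, $X\subset\RR^n$ is a non-empty smooth compact variety of pure dimension $d\ge1$. In particular it is a closed smooth submanifold.

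For a closed set $A\subset\RR^n$ let $d_A$ be the distance to $A$ and let $A^r=\{d_A<r\}$ be the open \emph{thickening}. A point $p\notin A$ is \emph{critical} for $A$, with \emph{radius} $d_A(p)$, if it lies in the convex hull of its nearest points on $A$. The weak feature size $\wfs(A)$ is the infimum of these radii \cite{CL05,DEEGH}.

We use the isotopy lemma \cite[Proposition 1.8]{G93}: for $0<a<b<\wfs(X)$ there is a homeomorphism $d_X^{-1}[a,b]\cong d_X^{-1}(a)\times[a,b]$ that takes $d_X$ to the second coordinate. With the tubular neighborhood theorem it gives:
\begin{equation}\label{eq:retract}
X\subset X^r\text{ is a homotopy equivalence for }0<r\le\wfs(X).
\end{equation}
The case $r=\wfs(X)$ follows by taking an increasing union.

By the nerve theorem \cite[Section 4.G]{H02}, a partition of unity subordinate to the balls $B_e(r)$ defines a homotopy equivalence $E^r\to C(E,r)$. Any two such maps are linearly homotopic, so they are compatible up to homotopy with increasing $r$. We use them to identify $E^r$ with $C(E,r)$.

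Suppose that $X$ is $R$-oriented, with fundamental class $[X]$. Poincar\'e duality states that the cap product with $[X]$ is an isomorphism $H^{d-i}(X;R)\to H_i(X;R)$. We omit $R$ from the notation when it is clear. Note that $\Ann(z)$ is a graded ideal, since $z\frown(a\smile b)=(z\frown a)\frown b$.

\begin{lemma}\label{lem:dual}
Let $K$ be a finite complex and let $z\in H_d(K)$.
\begin{enumerate}
\item If $z=\phi_*[X]$ for a map $\phi\colon X\to K$, then $I_i(z)\subseteq\phi_*H_i(X)$. If moreover $\phi$ has a left homotopy inverse, then $\phi_*\colon H_i(X)\to I_i(z)$ is an isomorphism, and $\phi^*$ induces a ring isomorphism $H^*(K)/\Ann(z)\to H^*(X)$.
\item If $\rho_*z=[X]$ for a map $\rho\colon K\to X$, then $\rho_*I_i(z)=H_i(X)$, and $\rho^*$ induces an injective ring homomorphism $H^*(X)\to H^*(K)/\Ann(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Naturality of the cap product gives $z\frown a=\phi_*([X]\frown\phi^*a)$, whence the inclusion. If $\phi$ has a left homotopy inverse, then $\phi^*$ is surjective and $\phi_*$ is injective. The map $a\mapsto z\frown a$ is then the composite of the surjection $\phi^*$, the duality isomorphism and the injection $\phi_*$. Its image is therefore $\phi_*H_*(X)$ and its kernel is $\ker\phi^*$.

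(2) For $b\in H^*(X)$ we have $\rho_*(z\frown\rho^*b)=[X]\frown b$. Both claims follow from Poincar\'e duality.
\end{proof}

\section{Homology guarantees}\label{sec:homology}

Let $E$ be an $\epsilon$-sample of $X$ and write $C=C(E,\epsilon)$. The triangle inequality gives
\begin{equation}\label{eq:chain}
X\subset E^\epsilon\subset X^\epsilon\subset E^{2\epsilon}\subset X^{2\epsilon}.
\end{equation}
Let $\phi\colon X\to C$ correspond to the first inclusion. If $X$ is $R$-oriented, put $z_X=\phi_*[X]$.

\subsection{Homology from the fundamental class}

\begin{thm}\label{thm:main}
Let $X$ be $R$-oriented and let $E$ be an $\epsilon$-sample with $\epsilon\le\wfs(X)$. Then $\phi$ induces isomorphisms
\[
H_i(X;R)\cong I_i(z_X)\quad\text{for all }i,\qquad H^*(X;R)\cong H^*(C;R)/\Ann(z_X).
\]
\end{thm}

\begin{proof}
By \eqref{eq:retract} the inclusion $X\subset X^\epsilon$ has a homotopy inverse. Its restriction to $E^\epsilon$ gives a map $\rho\colon C\to X$ with $\rho\phi\simeq\mathrm{id}$. Now apply Lemma~\ref{lem:dual}(1).
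\end{proof}

We keep the notation $\rho$ below. This map is never computed.

\begin{rem}
The same proof applies to any complex between $C(E,\epsilon)$ and $C(E,\wfs(X))$. By Jung's theorem, this includes the Vietoris--Rips complex of subsets of diameter less than $2\epsilon$ whenever $\sqrt2\,\epsilon\le\wfs(X)$. The Vietoris--Rips guarantee in \cite[Section 2.2]{DEEGH} requires $\frac{6n-2}{n+1}\epsilon<\wfs(X)$.
\end{rem}

\begin{rem}\label{rem:rational}
The class $z_X$ over $\FF_2$ also determines the rational Betti numbers, whether or not $X$ is orientable. Let $A\supseteq T$ be the images in $H_i(C;\FF_2)$ of $H_i(C;\ZZ)$ and of its torsion subgroup. The projection $\phi_*\rho_*$ onto $I_i(z_X)$ commutes with reduction modulo $2$ and preserves torsion. Hence $I_i(z_X)\cap A$ and $I_i(z_X)\cap T$ are isomorphic to the reductions of $H_i(X;\ZZ)$ and of its torsion subgroup. The difference of their dimensions is the rank of $H_i(X;\ZZ)$.
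\end{rem}

\subsection{Computing the fundamental class}

We represent $z_X$ by a weighted restricted Delaunay complex (cf.\ \cite{ES97}), counted with multiplicities. Choose weights $w_e\in\RR$ and put $g_e(x)=\|x-e\|^2+w_e$ and $g=\min_{e\in E}g_e$. For $\sigma=\{e_0,\dots,e_k\}\subseteq E$ let
\[
V_\sigma=\{x\in X: g_e(x)=g(x)\text{ for all }e\in\sigma\},\qquad
G_\sigma=(g_{e_0}-g_{e_j})_{j=1}^k\colon X\to\RR^k.
\]
The components of $G_\sigma$ are affine functions, and the weights only change their constant terms. By Sard's theorem, for generic weights $0$ is a regular value of every $G_\sigma$. Then $V_\sigma$ is empty for $k>d$ and finite for $k=d$. We also take the weights so small that $\max_X d_E^2+2\max_e|w_e|<\epsilon^2$, which gives $V_\sigma\subset\bigcap_{e\in\sigma}B_e(\epsilon)$. For $k=d$ let $m_\sigma$ be the sum of the local degrees of $G_\sigma$ at the points of $V_\sigma$. Over $\ZZ$ these are signs of Jacobian determinants, and over $\FF_2$ we have $m_\sigma=|V_\sigma|$.

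\begin{lemma}\label{lem:slice}
The class $z_X$ is represented by $\sum_\sigma m_\sigma[e_0,\dots,e_d]$, where $\sigma$ ranges over the $d$-simplices of $C$.
\end{lemma}

\begin{proof}
For $\eta>0$ define a continuous function $t$ on $X$ by $\sum_e\max\{t-g_e,0\}=\eta$, and put $\phi_e=\max\{t-g_e,0\}/\eta$. If $\phi_e(x)>0$, then $g_e(x)<g(x)+\eta$. By compactness, for small $\eta$ this holds for at most $d+1$ points $e$ at any $x$, and it implies $\|x-e\|<\epsilon$. So the $\phi_e$ are barycentric coordinates of a representative of $\phi$ with image in the $d$-skeleton of $C$. The coefficient of a $d$-simplex $\sigma$ in the cycle $\phi_*[X]$ is the sum of the local degrees of $\phi$ over the barycenter of $\sigma$.

A point $x$ maps to this barycenter exactly when $x\in V_\sigma$ and $g_e(x)\ge g(x)+\eta/(d+1)$ for all $e\notin\sigma$. For small $\eta$ these inequalities hold strictly on all of $V_\sigma$. Near $V_\sigma$ we then have $(\phi_{e_j}-\phi_{e_0})_{j=1}^d=G_\sigma/\eta$. The differences of barycentric coordinates on the left are positively oriented affine coordinates on $[e_0,\dots,e_d]$. Hence the coefficient is $m_\sigma$.
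\end{proof}

\subsection{Homology from the sample alone}

If $\epsilon\le\wfs(X)$, then by \eqref{eq:retract} and \eqref{eq:chain} the components of $X$ correspond to those of $C$, and they can be treated one at a time. We therefore take $X$ to be connected.

\begin{thm}\label{thm:alone}
Let $X$ be connected, let $E$ be an $\epsilon$-sample with $\epsilon\le\wfs(X)$ and let $\Bbbk$ be a field. Suppose that some class in $H_d(C;\Bbbk)$ survives. Then
\[
\dim H_i(X;\Bbbk)=\min\{\dim I_i(z): z\in H_d(C;\Bbbk)\text{ survives}\}.
\]
Some surviving $z$ attains the minimum for all $i$ at once, and for every such $z$ we have $H^*(X;\Bbbk)\cong H^*(C;\Bbbk)/\Ann(z)$ as graded rings.
\end{thm}

\begin{proof}
Let $j\colon X\to E^{2\epsilon}$ be the inclusion. By \eqref{eq:chain} the inclusion $E^\epsilon\subset E^{2\epsilon}$ factors through $X^\epsilon$, so it is homotopic to $j\rho$. Thus $z$ survives if and only if $j_*\rho_*z\neq0$.

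Let $z$ survive. Then $\rho_*z\ne0$. Since $X$ is connected and $\Bbbk$ is a field, $\rho_*z$ is the fundamental class of a $\Bbbk$-orientation of $X$. Lemma~\ref{lem:dual}(2) gives $\dim I_i(z)\ge\dim H_i(X)$. The class $z_0=\phi_*\rho_*z$ satisfies $\rho_*z_0=\rho_*z$, so it also survives. By Theorem~\ref{thm:main} it gives equality for all $i$.

If $z$ gives equality for all $i$, then $H^*(C)/\Ann(z)\cong\bigoplus_iI_i(z)$ has the same dimension as $H^*(X)$. The injection of Lemma~\ref{lem:dual}(2) is then an isomorphism.
\end{proof}

The proof shows that a class survives exactly when $X$ is $\Bbbk$-orientable and $[X]\ne0$ in $H_d(E^{2\epsilon};\Bbbk)$. By \eqref{eq:chain} it is enough that $[X]\neq0$ in $H_d(X^{2\epsilon};\Bbbk)$. Over $\FF_2$ this is automatic for $\epsilon\le\wfs(X)/2$. Over a finite field the minimum can be found by exhaustive search, which is exponential in $\dim H_d(C;\Bbbk)$.

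\begin{ex}
Let $X\subset\RR^3$ be the torus of revolution with tube radius $2$ and hole radius $1$, so that $\wfs(X)=1$. Let $1/2<\epsilon\le1$. The torus encloses an open ball of radius $2\epsilon$, and it does not bound in the complement of the center. Hence Theorem~\ref{thm:alone} returns $\dim H_1(X)=2$ for every $\epsilon$-sample. In contrast, for a sufficiently dense sample the hole is filled in $E^{2\epsilon}$, and the image of $H_1(C)$ in $H_1(C(E,2\epsilon))$ has dimension $1$.
\end{ex}

\section{Sampling on a grid}\label{sec:grid}

\subsection{The cubical complex}

We recall the sample of \cite[Section 4]{DEG}. Tessellate $\RR^n$ by cubes with vertices in $\delta\ZZ^n$. A \emph{face} is a closed face of any dimension of one of these cubes. After a generic translation, $X$ is transversal to the affine span of every face. In particular it misses the faces of dimension less than $n-d$. The \emph{basic sample} $E_\delta$ consists of the points of $X$ on faces of dimension $n-d$. The \emph{extra sample} $E'_\delta$ is a finite set with a point on every component of $X\cap L$, for every span $L$ of a face with $n-d<\dim L<n$. Finally $S_\delta=E_\delta\cup E'_\delta$.

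\begin{defn}
For $x\in\RR^n$ let $Q_x=J_1\times\dots\times J_n$, where $J_k=[x_k-\delta/2,x_k+\delta/2]$ if $x_k\in\delta\ZZ$, and otherwise $J_k$ is the midpoint of the grid interval containing $x_k$. Orient $Q_x$ by the order of the coordinates. For $R$-oriented $X$ put
\[
D_\delta=\bigcup_{e\in S_\delta}Q_e,\qquad z_\delta=\sum_{e\in E_\delta}s(e)\,Q_e,
\]
where $s(e)$ is the local degree at $e$ of the orthogonal projection of $X$ to the span of $Q_e$.
\end{defn}

For $e\in S_\delta$ we have $\dim Q_e\le d$, with equality exactly for $e\in E_\delta$. So $D_\delta$ is a subcomplex of the dual tessellation, of dimension at most $d$. Over $\FF_2$ we have $s(e)=1$, and $z_\delta$ depends only on the sample. If $X$ is oriented by equations $f_1,\dots,f_{n-d}$ with independent gradients, then $s(e)$ is the sign of $\det(u_1,\dots,u_d,\nabla f_1(e),\dots,\nabla f_{n-d}(e))$, where $u_1,\dots,u_d$ are the standard basis vectors parallel to $Q_e$.

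\subsection{Homology from the grid sample}

\begin{thm}\label{thm:grid}
Let $X$ be $R$-oriented. For every $\delta>0$ the chain $z_\delta$ is a cycle, and if $R$ is a field then $\dim I_i(z_\delta)\le\dim H_i(X;R)$. If $\delta\sqrt n<2\wfs(X)$, then
\[
H_i(X;R)\cong I_i(z_\delta)\quad\text{for all }i,\qquad H^*(X;R)\cong H^*(D_\delta;R)/\Ann(z_\delta).
\]
\end{thm}

\begin{proof}
Put $r=\delta\sqrt n/2$ and $w=\wfs(X)$. Suppose that a component $Y$ of $X$ lies in the interior of a cube. The segments from $Y$ to the center have length less than $r$, so $Y$ is null-homotopic in $X^r$. If $r<w$ this contradicts \eqref{eq:retract}, because $H_d(Y;\FF_2)\ne0$. For the statements about arbitrary $\delta$ we may discard such components, since they contain no sample points. So assume that there are none.

We claim that every face $F$ meeting $X$ contains a point of $S_\delta$. The argument is that of \cite[Theorem 4.6]{DEG}. Let $G\subseteq F$ be a minimal face meeting $X$, so that $n-d\le\dim G<n$. If $\dim G=n-d$, then $G$ contains a point of $E_\delta$. Otherwise we use that $X$ misses the relative boundary of $G$. It follows that $G$ contains a whole component of the intersection of $X$ with the span of $G$, and hence a point of $E'_\delta$.

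For $0<\eta<\delta/2$ let $\chi\colon\RR\to\RR$ be the continuous function that equals $(k+\frac12)\delta$ on $[k\delta+\eta,(k+1)\delta-\eta]$ and is affine on $[k\delta-\eta,k\delta+\eta]$, for all $k\in\ZZ$. Put $\phi(x)=(\chi(x_1),\dots,\chi(x_n))$. Then $\|\phi(x)-x\|<r$. Take $\eta$ so small that every face within distance $\eta\sqrt n$ of $X$ meets $X$.

We show that $\phi(X)\subseteq D_\delta$. Given $x\in X$, round each coordinate that is within $\eta$ of $\delta\ZZ$ to the nearest element of $\delta\ZZ$, and call the result $\bar x$. Then $\phi(x)\in Q_{\bar x}$. The smallest face containing $\bar x$ meets $X$, so it contains some $e\in S_\delta$. Comparing factors gives $Q_{\bar x}\subseteq Q_e$.

Next we compute $\phi_*[X]$, which is a cellular cycle because $\dim D_\delta\le d$. Shrink $\eta$ so that every coordinate of a point of $E_\delta$ either lies in $\delta\ZZ$ or has distance more than $\eta$ from it. The points of $X$ that map to the center of a $d$-cube $Q$ are then exactly the $e\in E_\delta$ with $Q_e=Q$. Near such a point, $\phi$ is the projection to the span of $Q$ followed by a dilation, so its local degree is $s(e)$. Hence $\phi_*[X]=z_\delta$. Thus $z_\delta$ is a cycle, and the inequality follows from Lemma~\ref{lem:dual}(1).

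Now let $r<w$. Every point of $Q_e$ is within distance $r$ of $e$, so $D_\delta\subset X^w$. The linear homotopy from $\phi$ to the inclusion of $X$ also stays in $X^w$. By \eqref{eq:retract}, the map $\phi\colon X\to D_\delta$ has a left homotopy inverse, and Lemma~\ref{lem:dual}(1) applies.
\end{proof}

The argument of Remark~\ref{rem:rational} applies here too. So the points of $S_\delta$, without signs, determine the rational Betti numbers of any $X$ with $\delta\sqrt n<2\wfs(X)$.

\begin{ex}
The constant $2$ in Theorem~\ref{thm:grid} cannot be increased. Let $X$ be an $(n-1)$-sphere of radius $\wfs(X)<\delta\sqrt n/2$ with center close to the center of a cube. It encloses no vertex of the grid. Every edge therefore meets it in no points or in two points of opposite sign, and $z_\delta=0$.
\end{ex}

\subsection{Complexity analysis}

No equations have to be solved beyond those that produce $S_\delta$. The complex $D_\delta$ has at most $3^d|S_\delta|$ cells, whatever the ambient dimension. After the standard subdivision of each $k$-cube into $k!$ simplices, the cap product is given by the Alexander--Whitney formula. The groups $I_i(z_\delta)$ are then found by linear algebra, or by Smith normal forms over $\ZZ$. For fixed $d$ this takes time polynomial in $|S_\delta|$ and $n$.

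The number of linear spaces used for the basic sample is proportional to $\delta^{-d}$. Passing from $\delta\sqrt n<\wfs(X)/2$ to $\delta\sqrt n<2\wfs(X)$ divides it by about $4^d$. If $\wfs(X)$ is not known, any grid size still gives lower bounds on the Betti numbers.

\section{Homotopy guarantees}\label{sec:homotopy}

In this section all varieties are connected. They need not be orientable.

\subsection{Homotopy from local connectivity}

Let $E$ be an $\epsilon$-sample of $X$. Each semi-algebraic set $X\cap B_e(\epsilon)$ has finitely many connected components. Let $N$ be the nerve of the cover of $X$ by all these components, with one vertex for each pair of a point $e$ and a component. Let $\psi\colon X\to N$ be given by a partition of unity whose members are positive exactly on the sets of the cover.

\begin{thm}\label{thm:homotopy}
Let $\epsilon\le\wfs(X)$.
\begin{enumerate}
\item The map $\psi$ induces an isomorphism $\pi_1(X)\cong\pi_1(N)$.
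\item Let $\omega$ be the local system on $N$ corresponding to the orientation system of $X$, and let $z=\psi_*[X]\in H_d(N;\omega)$. For every local system $\Lambda$ on $N$, the map $\psi_*$ is an isomorphism from $H_i(X;\psi^*\Lambda)$ onto $z\frown H^{d-i}(N;\omega\otimes\Lambda)$.
\item The triple $(N,\omega,z)$ determines $X$ up to homotopy equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Sending a component of $X\cap B_e(\epsilon)$ to $e$ defines a simplicial map $N\to C$ whose composite with $\psi$ represents $\phi$. Following it by $\rho$, we get $\tau\colon N\to X$ with $\tau\psi\simeq\mathrm{id}$. So $\psi$ is injective on $\pi_1$.

Surjectivity is a standard property of covers by connected open sets (see \cite{DMW17} for $H_1$). Given an edge loop $V_0,V_1,\dots,V_m=V_0$ in $N$, choose points $x_k\in V_{k-1}\cap V_k$ and join consecutive points by paths in the $V_k$. The image of this loop under $\psi$ passes through the same sequence of open stars as the edge loop. Open stars and their non-empty intersections are contractible, so the two loops are homotopic.

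(2) By (1), $\tau$ is an isomorphism on $\pi_1$, so every local system on $N$ is a pullback under $\tau$. Hence $\psi^*$ is surjective and $\psi_*$ is injective for all local coefficients. The proof of Lemma~\ref{lem:dual}(1) now applies, using Poincar\'e duality with local coefficients.

(3) Suppose that $X'$, with maps $\psi'$ and $\tau'$, gives the same triple. Then $f=\tau'\psi\colon X\to X'$ is an isomorphism on $\pi_1$. Let $L$ be a local system on $X'$ and put $\Lambda=\tau'^*L$. By (2), $\psi_*$ and $\psi'_*$ are injective with the same image in $H_i(N;\Lambda)$. Since $\tau'\psi'\simeq\mathrm{id}$, the map $\tau'_*$ takes this image isomorphically onto $H_i(X';L)$. So $f$ is an isomorphism on homology with all local coefficients, and it is a homotopy equivalence by Whitehead's theorem.
\end{proof}

Part (1) provides a single complex with the correct $H_0$ and $H_1$ in the range proposed in \cite{DEG}. Part (2) with $\Lambda=\ZZ$ gives the integral homology of a non-orientable variety. Part (3) is a uniqueness statement, and we do not claim an efficient construction of a model of $X$.

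\subsection{Homotopy from the sample alone}

Two varieties with a common $\epsilon$-sample are homotopy equivalent if $2\epsilon$ is less than both weak feature sizes \cite{CL05}. For hypersurfaces, survival lets us remove the factor $2$. A related separation condition is used in \cite{CC05} for surfaces in $\RR^3$, and the last step below is the standard argument for invertible cobordisms \cite{S65}.

\begin{thm}\label{thm:hyper}
Let $X,X'\subset\RR^n$ be connected hypersurfaces with a common $\epsilon$-sample $E$, where $\epsilon<\min\{\wfs(X),\wfs(X')\}$. If some class in $H_{n-1}(C(E,\epsilon);\FF_2)$ survives, then $X$ and $X'$ are homotopy equivalent.
\end{thm}

\begin{proof}
Let $s$ be the signed distance to $X$, negative inside, and put $A_t=\{s\le t\}$. Define $s'$ and $A'_t$ likewise. By the isotopy lemma, the levels $\{s=t\}$ with $|t|\le\epsilon$ are bicollared copies of $X$, and the region between two of them is a product. In particular $A_{-\epsilon}$ and $\{s\ge\epsilon\}$ are connected. Both miss $X'$, because $X'\subset E^\epsilon\subset X^\epsilon$. The second set is unbounded, so it lies outside $X'$. The same holds with $X$ and $X'$ exchanged.

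By survival, $X$ does not bound in $E^{2\epsilon}$. So there is a point $p\in A_0$ with $d_E(p)\ge2\epsilon$. Then $s(p)<-\epsilon$ and $|s'(p)|>\epsilon$. Since $\{s'\ge\epsilon\}$ lies outside $X$, we have $s'(p)<-\epsilon$. Thus $A_{-\epsilon}$ lies inside $X'$, and $A'_{-\epsilon}$ lies inside $X$. We obtain
\[
A_{-\epsilon}\subset A'_0\subset A_\epsilon,\qquad A'_{-\epsilon}\subset A_0\subset A'_\epsilon,
\]
with each set in the interior of the next.

For nested regions $A\subset B$ write $[A,B]$ for the cobordism $\overline{B\setminus A}$ from $\partial A$ to $\partial B$. Topological cobordisms, up to homeomorphism relative to the boundary, form a category in which products are invertible. We write gluing from left to right. Consider
\[
W=[A_{-\epsilon},A'_\epsilon]=[A_{-\epsilon},A'_0]\,[A'_0,A'_\epsilon]=[A_{-\epsilon},A_0]\,[A_0,A'_\epsilon].
\]
Both $[A'_0,A'_\epsilon]$ and $[A_{-\epsilon},A'_0][A'_0,A_\epsilon]$ are products, so $W$ has a right inverse. Both $[A_{-\epsilon},A_0]$ and $[A'_{-\epsilon},A_0][A_0,A'_\epsilon]$ are products, so $W$ has a left inverse. Hence $W$ has a two-sided inverse $V$.

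In the chain $\partial A_{-\epsilon}\subset W\subset WV\subset WVW$, the composite of any two consecutive inclusions is a homotopy equivalence. Therefore all three inclusions are homotopy equivalences. The same applies at the other end of $W$, so $X\simeq W\simeq X'$.
\end{proof}

\begin{rem}\label{rem:hopf}
In higher codimension we can prove less. Let $X$ and $X'$ have dimension $d$ and a common $\epsilon$-sample, with $\epsilon$ at most both weak feature sizes, and suppose that a rational $d$-class survives. The maps $\rho'$ and $\rho$ restrict to $f\colon X\to X'$ and $g\colon X'\to X$. As in the proof of Theorem~\ref{thm:alone} we have $jgf\simeq j$, so $\deg f\cdot\deg g=1$. Both maps are then surjective on integral homology, and hence bijective, as the groups are finitely generated. So the sample determines $H_*(X;\ZZ)$, and also the homotopy type if $X$ is simply connected. The general case would follow from a positive answer to Hopf's question whether every self-map of degree one of a closed manifold is a homotopy equivalence \cite{H87}.
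\end{rem}

\section{Optimality}\label{sec:optimal}

\begin{ex}\label{ex:square}
Let $X$ be the unit circle, let $E=\{(\pm1,0),(0,\pm1)\}$ and let $\epsilon=0.8$. Since $2\sin(\pi/8)<0.8$, this is an $\epsilon$-sample with $\epsilon<\wfs(X)=1$. In the complex $S$ of \cite[Section 5.1]{DEG}, rule (i) gives the four sides of the square. Rule (ii) adds both diagonals, because $2<\sqrt8\,\epsilon$. So $S$ is the boundary of a tetrahedron and $H_1(S)=0$.
\end{ex}

The two theorems below exclude every method of reconstruction, since they exhibit different varieties with the same data.

\subsection{Varieties through given points}

\begin{lemma}\label{lem:limit}
Let $A_k,A\subset\RR^n$ be closed sets with $d_{A_k}\to d_A$ locally uniformly. If $p_k$ is critical for $A_k$ and $p_k\to p\notin A$, then $p$ is critical for $A$. In particular, if compact sets $A_k$ converge to $A$ in the Hausdorff distance and $\inf_k\wfs(A_k)>0$, then $\liminf\wfs(A_k)\ge\wfs(A)$.
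\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $p_k$ is a convex combination of $n+1$ nearest points. Along a subsequence the points and the coefficients converge, and the limit points are nearest points of $p$ on $A$. For the second claim, note that the critical points of the $A_k$ lie in their convex hulls, hence in a bounded set, and stay away from $A$.
\end{proof}

The second claim applies to closed manifolds that converge in the $C^2$ sense, since their reach is bounded below.

\begin{lemma}\label{lem:algebraic}
Let $M\subset\RR^n$ be a closed smooth $d$-manifold with $d=n-1\geq 1$ or $2\le 2d<n$, and let $E\subset M$ be finite. Then $M$ is a $C^2$-limit of smooth compact varieties containing $E$.
\end{lemma}

\begin{proof}
Without the condition on $E$, this is the approximation theorem of Seifert \cite{S36} for $d=n-1$ and of Nash and Tognoli \cite{T73} for $2d<n$; see also \cite[Chapter 14]{BCR98}. An approximating variety has a point $e'$ close to each $e\in E$. Choose coordinates in which the points of $E$ have distinct first coordinates and distinct second coordinates. Apply the polynomial automorphism $x_k\mapsto x_k+P_k(x_1)$, $k\ge2$, followed by $x_1\mapsto x_1+P_1(x_2)$. Here the $P_k$ are the Lagrange polynomials with $P_k(e'_1)=e_k-e'_k$ and $P_1(e_2)=e_1-e'_1$. The composite sends each $e'$ to $e$, and it tends to the identity with all derivatives on bounded sets as the approximation improves.
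\end{proof}

By these two lemmas it is enough to construct smooth manifolds. The next lemma lets a manifold reach prescribed points along thin spikes.

\begin{lemma}\label{lem:spike}
Let $M\subset\RR^m$ be a closed smooth manifold of positive dimension. Let $y_1,\dots,y_N\in M$ be distinct and let $v_1,\dots,v_N\in\RR^l$ be non-zero and pairwise non-parallel. Let $\beta_j\colon M\to[0,1]$ be smooth, supported in $B_{y_j}(\eta)$, with $\beta_j(y_j)=1$. Then the graph $M_\eta\subset\RR^m\times\RR^l$ of $\sum_j\beta_jv_j$ satisfies $\liminf_{\eta\to0}\wfs(M_\eta)\ge\wfs(M)$.
\end{lemma}

\begin{proof}
As $\eta\to0$, the graph converges in the Hausdorff distance to
\[
A=(M\times\{0\})\cup\bigcup_j\{y_j\}\times[0,v_j].
\]
By Lemma~\ref{lem:limit} it suffices to show that $\wfs(A)\ge\wfs(M)$ and that $\wfs(M_\eta)$ is bounded below.

Let $(p,q)=\sum_i\lambda_i(a_i,q_i)$ be critical for $A$, where the $(a_i,q_i)$ are nearest points and $\lambda_i>0$. Since $(a_i,tq_i)\in A$ for $0\le t\le1$, we have $\langle q-q_i,q_i\rangle\ge0$. Therefore
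\[
0\le\sum_i\lambda_i\langle q-q_i,q_i\rangle=-\sum_i\lambda_i\|q_i-q\|^2,
\]
and $q_i=q$ for all $i$. If $q\ne0$, only one point of $A$ has second component $q$, which would force $(p,q)\in A$. So $q=0$, and $p$ is critical for $M$ with the same radius.

Now fix $r_0>0$ smaller than the reach of $M$ and than $\frac14\min_{j\ne k}\|y_j-y_k\|$, and let $\eta<r_0$. Suppose that $(p,q)$ is critical for $M_\eta$ with radius $r<r_0$, and write it as above. The closed ball $\bar B_p(r)$ meets the support of at most one $\beta_j$. Over this ball, $M_\eta$ is the graph of a function $h$ with values in a line, and this line contains $q$. So we may regard $h$ and $q$ as real.

As $r$ is less than the reach, the function $\|y-p\|^2$ on $M$ has only one critical point in $\bar B_p(r)$, by \cite[Theorem 4.8(12)]{F59}. Every component of $U=M\cap B_p(r)$ contains a minimum of this function, so $U$ is connected or empty. On $U$ we have $h\neq q$, since otherwise $M_\eta$ would come closer than $r$ to $(p,q)$. So $h-q$ has constant sign on $U$, while $h(a_i)=q$ if $a_i\notin U$. From $\sum_i\lambda_i(h(a_i)-q)=0$ we conclude that $h(a_i)=q$ for all $i$. Each $a_i$ is a critical point of $\|y-p\|^2+(h(y)-q)^2$, and hence of $\|y-p\|^2$. So the $a_i$ coincide and $(p,q)\in M_\eta$, a contradiction. Thus $\wfs(M_\eta)\ge r_0$.
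\end{proof}

\subsection{The range cannot be extended}

The next result shows that the constant $1$ is optimal in Theorems~\ref{thm:main}, \ref{thm:alone} and \ref{thm:hyper}.

\begin{thm}\label{thm:one}
For every $c>1$ there are smooth compact varieties $X,X'\subset\RR^3$, a torus and a sphere, with a common $\epsilon$-sample such that $\epsilon<c\min\{\wfs(X),\wfs(X')\}$, $z_X=z_{X'}$, and this class survives over every field.
\end{thm}

\begin{proof}
Fix $1<\epsilon<\min\{c,2\}$. Let $B=[-20,20]^2\times[-20,0]$ and $Q=[0,6]\times[0,2]\times[0,4]$. The box $Q$ consists of six cubes of the lattice $2\ZZ^3$. Let $P$ be the union of $B$ and five of them, omitting $[2,4]\times[0,2]\times[0,2]$. Thus $P$ is a box with an arch on top, and $\partial P$ is a torus. Each of the six cubes has two opposite faces in $\partial P$, so every point of $Q$ is within distance $1$ of $\partial P$.

On the eight cubes around any lattice point, the indicator function $1_P$ is monotone in each coordinate. Every open ball of radius $1$ lies in such a block of eight cubes. Let $f$ be the convolution of $1_P$ with a smooth radial kernel of integral $1$ that is positive exactly on $B_0(\eta)$, and put $X=\{f=1/2\}$. By monotonicity, each open ball of radius $1-\eta$ has a vector $u\in\{\pm1\}^3$ with $\langle\nabla f,u\rangle>0$ at all its points where $0<f<1$. So $X$ is smooth. It is $\partial P$ with its edges rounded: patching the vectors $u$ by a partition of unity gives a flow that matches $X$ with $\partial P$, and $X\to\partial P$ as $\eta\to0$.

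Suppose that $0<d_X(p)<1-\eta$. For each nearest point $x$, the vector $x-p$ is a multiple of $\nabla f(x)$, and the factor has the sign of $1/2-f(p)$. These vectors therefore lie in an open half-space bounded by $u^\perp$, and $p$ is not critical. Hence $\wfs(X)\ge1-\eta$.

Take $\eta$ small, with $\epsilon<c(1-\eta)$, and take a finite set $E\subset X$ so dense that $X\cup Q^{2\eta}\subset E^\epsilon$. We may assume that no two points of $E$ lie on a vertical line. Round $\partial B$ with the same kernel. The resulting sphere agrees with $X$ outside $Q^\eta$, and near $Q^\eta$ it is the plane $x_3=0$. The points of $E\cap Q^\eta$ have $x_3\ge0$. Replace this part of the plane by the graph of a smooth function made of narrow bumps, contained in $Q^\eta$, that passes through these points. This gives a sphere $X'\supset E$ that agrees with $X$ outside $Q^\eta$. A ball of radius less than $1$ that meets $Q^\eta$ meets $X'$ only in a graph over the plane, and there the half-space argument applies with $u$ vertical. So $\wfs(X')\ge1-\eta$.

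The set $E$ is an $\epsilon$-sample of both surfaces. With the outward orientations, their difference is a cycle in the convex set $Q^{2\eta}\subset E^\epsilon$, so $z_X=z_{X'}$. This class survives because $X$ encloses a ball of radius $2\epsilon$. By Lemma~\ref{lem:limit}, all the required properties persist under the approximation of Lemma~\ref{lem:algebraic}.
\end{proof}

\subsection{The fundamental class is needed}

For $\epsilon<\wfs(X)/2$ the sample always determines the homology, by the homology inference theorem. For arbitrary compact sets, the familiar way to see that such a factor $1/2$ is sharp is to open a cavity by a slit of half its width (cf.\ \cite{CL05}). We adapt this idea to closed manifolds of equal dimension that both contain the sample.

\begin{thm}\label{thm:half}
For every $c>1/2$ there are smooth compact varieties $X_1,X_2\subset\RR^8$, a Klein bottle and a torus, with a common $\epsilon$-sample such that $\epsilon<c\min\{\wfs(X_1),\wfs(X_2)\}$.
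\end{thm}

\begin{proof}
Fix $w<1$ and $\epsilon>1/2$ with $\epsilon<cw$. In the $(s,t)$-plane take the triangle with vertices $(0,0)$ and $(L,\pm1)$, where $L$ is so large that the inradius exceeds $w$. Round the corners slightly and translate, to get a smooth convex curve $\gamma$ through the origin that is symmetric under $t\mapsto-t$. The distance to $\gamma$ is concave inside $\gamma$, so its critical points are maxima, and $\wfs(\gamma)>w$.

Let $\gamma_0$ be $\gamma$ without the part of the short side where $|t|<1/2$. For the exact triangle, every point of $\gamma$ and every point of a segment $[0,y]$ with $y\in\gamma_0$ is within distance $1/2$ of $\gamma_0$. After a slight rounding these distances are still less than $\epsilon$.

For $k=1,2$ and $T>0$ consider
\[
M_k=\{(Te^{i\theta},\,s,\,te^{ik\theta/2}):\theta\in\RR,\ (s,t)\in\gamma\}\subset\CC\times(\RR\times\CC)=\CC\times\RR^3.
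\]
Then $M_1$ is a Klein bottle and $M_2$ is a torus. Each is invariant under a one-parameter group of rotations that shifts $\theta$. After translation by $(-T,0,0)$, each converges as $T\to\infty$ to the cylinder $i\RR\times\gamma$, in the $C^2$ sense on bounded sets. In particular the reach of $M_k$ is bounded below. The critical points of the cylinder are those of its cross-sections. Using the rotations to keep critical points in a bounded set, we get from Lemma~\ref{lem:limit} that $\wfs(M_k)>w$ for large $T$. Fix such a $T$.

In $\RR^8=\CC\times\RR^3\times\RR^3$, place $M_1$ in the first two factors and $M_2$ in the first and third. Both contain the circle $Z$ of radius $T$ in the first factor. Let $M_k^0\subset M_k$ be the part where $(s,t)\in\gamma_0$. Let $W_k$ be the union of $M_k$ and the segments that join the points of $M_k^0$ to their projections on $Z$. It is a compact subset of $(M_k^0)^\epsilon$. So $W_k\subset E_k^\epsilon$ for any sufficiently dense finite set $E_k\subset M_k^0\setminus Z$. Put $E=E_1\cup E_2$. By perturbing the angles $\theta$, we may assume that the points of $E$ have distinct projections on $Z$, and that the $\RR^3$-components of the points of each $E_k$ are pairwise non-parallel. This is possible because $s\ne0$ and $t\ne0$ on $\gamma_0\setminus\{0\}$.

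The points of $E_2$ have the form $(y_j,v_j)$, with $y_j\in Z\subset M_1$ and $v_j$ in the third factor. For small $\eta$, Lemma~\ref{lem:spike} gives a Klein bottle $X_1\supset E_2$ with $\wfs(X_1)>w$. It agrees with $M_1$ away from $Z$, so it contains $E_1$. It is arbitrarily close to a subset of $W_1\cup W_2$, so it lies in $E^\epsilon$. Thus $E$ is an $\epsilon$-sample of $X_1$. Exchanging the indices gives the torus $X_2$. Finally, Lemmas~\ref{lem:algebraic} and \ref{lem:limit} let us take both surfaces to be algebraic.
\end{proof}

The two surfaces have different first Betti numbers and different cohomology rings over $\FF_2$. So neither invariant is a function of $E$, $\epsilon$ and $d$ in any range $\epsilon<c\wfs(X)$ with $c>1/2$. Once the class $z_X$ over $\FF_2$ is known, Theorem~\ref{thm:main} and Remark~\ref{rem:rational} recover both for all $\epsilon\le\wfs(X)$.

\begin{thebibliography}{99}

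\bibitem{A24} D.~Attali, H.~Dal Poz Kou\v{r}imsk\'a, C.~Fillmore, I.~Ghosh, A.~Lieutier, E.~Stephenson, and M.~Wintraecken. Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. In \emph{Proc. 40th Symposium on Computational Geometry}, 2024. arXiv:2206.10485.

\bibitem{BMT17} O.~Bobrowski, S.~Mukherjee, and J.~E. Taylor. Topological consistency via kernel estimation. \emph{Bernoulli}, 23, 2017. arXiv:1407.5272.

\bibitem{BCR98} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CC05} F.~Chazal and D.~Cohen-Steiner. A condition for isotopic approximation. \emph{Graphical Models}, 67, 2005.

\bibitem{CCL09} F.~Chazal, D.~Cohen-Steiner, and A.~Lieutier. A sampling theory for compact sets in Euclidean space. \emph{Discrete Comput. Geom.}, 41, 2009.

\bibitem{CL05} F.~Chazal and A.~Lieutier. Weak feature size and persistent homology: computing homology of solids in $\RR^n$ from noisy data samples. In \emph{Proc. 21st Symposium on Computational Geometry}, 2005.

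\bibitem{CEH07} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.}, 37, 2007.

\bibitem{DMW17} T.~K. Dey, F.~M\'emoli, and Y.~Wang. Topological analysis of nerves, Reeb spaces, mappers, and multiscale mappers. arXiv:1703.07387, 2017.

\bibitem{DEEGH} S.~Di Rocco, P.~B. Edwards, D.~Eklund, O.~G\"afvert, and J.~D. Hauenstein. Computing geometric feature sizes for algebraic manifolds. arXiv:2209.01654, 2022.

\bibitem{DEG} S.~Di Rocco, D.~Eklund, and O.~G\"afvert. Sampling and homology via bottlenecks. arXiv:2010.07976, October 2020. Journal version: \emph{Math. Comp.}, 91:2969--2995, 2022.

\bibitem{DEHH18} E.~Dufresne, P.~B. Edwards, H.~A. Harrington, and J.~D. Hauenstein. Sampling real algebraic varieties for topological data analysis. arXiv:1802.07716, 2018.

\bibitem{ES97} H.~Edelsbrunner and N.~R. Shah. Triangulating topological spaces. \emph{Internat. J. Comput. Geom. Appl.}, 7, 1997.

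\bibitem{F59} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93, 1959.

\bibitem{FK15} P.~Franek and M.~Kr\v{c}\'al. On computability and triviality of well groups. arXiv:1501.03641, 2015.

\bibitem{G93} K.~Grove. Critical point theory for distance functions. In \emph{Proc. Sympos. Pure Math.}, 54, Part 3. Amer. Math. Soc., 1993.

\bibitem{H02} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{H87} J.-C. Hausmann. Geometric Hopfian and non-Hopfian situations. In \emph{Geometry and Topology (Athens, Ga., 1985)}. Dekker, 1987.

\bibitem{NSW08} P.~Niyogi, S.~Smale, and S.~Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.}, 39, 2008.

\bibitem{S36} H.~Seifert. Algebraische Approximation von Mannigfaltigkeiten. \emph{Math. Z.}, 41, 1936.

\bibitem{S65} J.~Stallings. On infinite processes leading to differentiability in the complement of a point. In \emph{Differential and Combinatorial Topology}. Princeton University Press, 1965.

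\bibitem{T73} A.~Tognoli. Su una congettura di Nash. \emph{Ann. Scuola Norm. Sup. Pisa}, 27, 1973.

\end{thebibliography}

\end{document}
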